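\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frc}{{\mathfrak c}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frso}{{\mathfrak{so}}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\Obar}{\overline{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calM}{{\mathcal M}}
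\newcommand{\calU}{{\mathcal U}}
\newcommand{\reg}{{\mathrm{reg}}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[The triality model of $E_8$ and the subregular slice]{The triality
model of $E_8$ and the subregular slice of $D_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The triality construction builds $E_8$ around two copies of $\frso_8$. We
determine the action of $\Spin_8\times\Spin_8$ on the cone of extremal
elements of $E_8$. The quotient is the subregular Slodowy slice of
$\frso_8$. The cone itself is, as a Poisson variety, the Moore--Tachikawa
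variety of type $D_4$ with two maximal punctures and a subregular one, as
predicted by Chacaltana and Distler.

Thus $E_8$, with its $S_4$-action, is obtained from $D_4$ by a procedure that
uses no composition algebras. Over any field of characteristic $0$, this gives
a necessary and sufficient condition, in terms of tori and cubic surfaces, for
a form of $E_8$ given by the triality construction to contain an extremal
element.
\end{abstract}

\maketitle

\section*{Introduction}

Among the descriptions of Freudenthal's Magic Square, the most symmetric is
the triality construction, found in different forms by Allison and Faulkner
\cite{AF93}, Barton and Sudbery \cite{BS03}, Landsberg and Manivel
\cite{LM02}, and Elduque \cite{Eld04}. Elduque and Okubo \cite{EO07} showed
that the coordinate algebras in constructions of this shape are the ones
attached to Lie algebras with an action of $A_4$ or $S_4$. The largest Lie
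algebra in the square appears as
\[
\mathfrak e_8=(\frso_8\oplus\frso_8)\oplus(V_0\otimes V_0)\oplus
(V_1\otimes V_1)\oplus(V_2\otimes V_2),
\]
where the $V_i$ are the three $8$-dimensional modules of $\frso_8$.

Two questions remain. First, the three modules and their brackets are supplied
by hand, from the octonions, and the Jacobi identity has to be checked. Is
there a general operation on simple Lie algebras which produces them from
$\frso_8$? Second, over an arbitrary field, which of the resulting forms of
$E_8$ are isotropic? The latter question is raised for Tits's construction in
\cite[\S 7]{Gar16}. Restrictions on the possible Tits indices are obtained in
\cite{PR22} and \cite{GHZ26}.

This paper answers the first question, and answers the second for the
parabolic subalgebras attached to the highest root. Both answers come from the
cone $\Obar$ of extremal elements of $\mathfrak e_8$. We show that the two
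components in $\frso_8$ of an extremal element have the same invariants, and
that the remaining invariants of the element give a point on a cubic surface.
These surfaces are the fibres of the subregular Slodowy slice $\calS$ of
$\frso_8$ (Theorem \ref{th:invariants} and Lemma \ref{le:slice}).

The main result, Theorem \ref{th:main}, says that outside a subset of
codimension two, $\Obar$ is the sum of three copies of Kostant's torsor under
the regular centralizer: two over $\frso_8$ and one over $\calS$. This sum is
defined for every simple Lie algebra, and it is a symplectic variety with a
scaling action. For $\frso_8$, its functions of lowest positive weight form
$\mathfrak e_8$ under the Poisson bracket. The group $S_4$ appears as the
symmetry group of the slice.

The varieties that occur here were postulated by Moore and Tachikawa
\cite{MT12}. We use the construction of Ginzburg and Kazhdan (unpublished) and
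Bielawski \cite{Bie21}; another one is due to Braverman, Finkelberg and
Nakajima \cite{BFN19}. The isomorphism in Theorem \ref{th:main} is a
prediction from physics: it is the Higgs branch form of an identification in
the tables of Chacaltana and Distler \cite[\S 3.2]{CD13}, for which we know of
no earlier proof. For groups of type $A$, exceptional minimal orbits have been
obtained in a similar way; for instance $E_6$ arises from $\SL_3$
\cite{BFN19,Ara18}. The equality of the invariants of the two components is
the classical limit of Li's correspondence of infinitesimal characters
\cite{Li99}, and the restriction of a minimal representation to this dual pair
was studied by Loke \cite{Lok03}. The description of the deformed $D_4$
singularity by four $2\times2$ matrices goes back to Kronheimer \cite{Kro89}.

We do not treat the vertex algebra version of the prediction in \cite{CD13}.
Also, our criterion detects every isotropic Tits index of type $E_8$ except
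$E_{8,1}^{91}$, which has no extremal elements, so it is not a complete
isotropy criterion.

Section 1 computes with the extremal elements that lie in two classical
subalgebras. Section 2 deduces the orbits and the invariants of
$\Spin_8\times\Spin_8$. The reconstruction of $E_8$ is proved in Section 3,
and Section 4 applies it to forms over arbitrary fields.

\smallskip

\emph{In Sections 1--3 the ground field $k$ is algebraically closed of
characteristic $0$. The letters $i,j,l$ always denote a permutation of
$0,1,2$.}

\section{Extremal elements in the triality model}

Let $G=\Spin_8$, with Lie algebra $\frd$, maximal torus $T$, Cartan subalgebra
$\frh$, Weyl group $W$ and weight lattice $P$. We write $x\in\frh$ as
$(x_1,\dots,x_4)$, so that the roots are $\Phi=\{\pm\epsilon_m\pm\epsilon_n\}$.
Let $\chi:\frd\to\frc=\frh/W$ be the adjoint quotient. Coordinates on $\frc$
are the first three elementary symmetric polynomials $f_1,f_2,f_3$ in the
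$x_n^2$, together with $\pf=x_1x_2x_3x_4$. In terms of the orthogonal roots
\[
\beta_0=\epsilon_1-\epsilon_2,\quad \beta_1=\epsilon_3+\epsilon_4,\quad
\beta_2=\epsilon_3-\epsilon_4,\quad \beta_3=\epsilon_1+\epsilon_2,
\]
the roots and the weights of $V_i$ are
\[
\Phi=\{\pm\beta_a\}\cup\{\tfrac12(\pm\beta_0\pm\beta_1\pm\beta_2\pm\beta_3)\},
\qquad
\Lambda_i=\{\tfrac12(\pm\beta_i\pm\beta_3),\ \tfrac12(\pm\beta_j\pm\beta_l)\}.
\]

The simple Lie algebra of type $E_8$ is the $\bZ_2\times\bZ_2$-graded algebra
\begin{equation}\label{eq:model}
\frg=\frt\oplus\frg_0\oplus\frg_1\oplus\frg_2,\qquad
\frt=\frd\oplus\frd,\quad \frg_i=V_i\otimes V_i .
\end{equation}
Its roots are $(\alpha,0)$ and $(0,\alpha)$ with $\alpha\in\Phi$, and
$(\lambda,\lambda')$ with $\lambda,\lambda'$ in the same $\Lambda_i$. The
group $H=G\times G$ acts on $\frg$ by automorphisms. Let $(\cdot|\cdot)$ be
the invariant form for which the roots have square length $2$. Write
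\[
e=\bigl(\mu_1(e),\mu_2(e)\bigr)+e_0+e_1+e_2
\]
according to \eqref{eq:model}, and consider the $H$-invariant polynomials
\begin{equation}\label{eq:pw}
p_i(e)=f_1\bigl(\mu_1(e)\bigr)+\tfrac12(e_i|e_i),\qquad
w(e)=\tfrac14\bigl(e_0|[e_1,e_2]\bigr).
\end{equation}

A nonzero element $e$ is \emph{extremal} if $[e,[e,\frg]]\subseteq ke$. In a
simple Lie algebra, the extremal elements form the orbit of the long root
vectors. For $\frg$ this orbit $\calO$ has dimension $58$, and its closure is
$\Obar=\calO\cup\{0\}$. The closure of the orbit of a highest weight vector
is factorial when the weight is fundamental \cite{VP72}. This applies to
$\Obar$, and also to the $10$-dimensional cone of extremal elements of
$\frso_8$.

\medskip

Let $Z$ be either $T$ or $\ker\beta_3$. The latter is a torus, since $\beta_3$
is primitive in $P$. Put $Z^-=\{(t,t^{-1}):t\in Z\}\subseteq H$, and let
$\frn_Z$ be the derived algebra of the fixed subalgebra of $Z^-$ in $\frg$.

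\begin{lemma}\label{le:sub}
We have $\frn_Z=\frso(U)$ for a quadratic space
$U=U_0\perp U_1\perp U_2\perp U_3$ with the following properties.
\begin{enumerate}
\item[(i)] Each $U_a$ is a plane, except that $\dim U_3=4$ if $Z\ne T$.
\item[(ii)] $\frn_Z\cap\frt=\bigoplus_a\frso(U_a)$, and $\frn_Z\cap\frg_i$
consists of the elements which interchange $U_i$ with $U_3$ and $U_j$ with
$U_l$.
\item[(iii)] For $x\in\Lie Z$, the element $(x,x)$ lies in $\frn_Z$ and has
eigenvalues $\pm\beta_a(x)$ on $U_a$.
\item[(iv)] If $Z\neq T$, the two simple ideals of $\frso(U_3)$ are the copies
of $\frsl_2$ attached to $\beta_3$ in the two summands of $\frt$.
\end{enumerate}
Moreover, $(X|X')=\frac12\tr(XX')$ on $\frso(U)$, and $\calO\cap\frn_Z$ is the
set of extremal elements of $\frso(U)$.
\end{lemma}

\begin{proof}
The vectors $\zeta_a=\frac12(\beta_a,\beta_a)$, $0\le a\le3$, and
$\zeta_4=\frac12(\beta_3,-\beta_3)$ are orthonormal. A root
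$(\lambda,\lambda')$ is trivial on $Z^-$ if and only if $\lambda-\lambda'$ is
trivial on $Z$. These roots are the $\pm\zeta_a\pm\zeta_b$ with $a<b\le3$ if
$Z=T$, and with $a<b\le4$ otherwise. Let $U_a$ be the sum of the weight spaces
of the natural module for $\pm\zeta_a$, and add those for $\pm\zeta_4$ to
$U_3$. Then (i)--(iv) can be read off from the roots. The last assertions hold
because the root vectors of $\frn_Z$ are root vectors of $\frg$.
\end{proof}

Let $(E,\omega)$ be a symplectic plane. For a linear map $\varphi:E\to U$,
define $\varphi^*:U\to E$ by $\omega(\varphi^*u,v)=(u,\varphi v)$. Then
$\varphi\varphi^*\in\frso(U)$, while $\varphi^*\varphi\in\frsl(E)$ encodes the
pullback to $E$ of the form of $U$. The extremal elements of $\frso(U)$ are
those of rank $2$ and square $0$. Equivalently, they are the elements
$e=\varphi\varphi^*$ with $\varphi$ injective and $\varphi^*\varphi=0$. Here
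$e$ determines $\varphi$ up to $\SL(E)$.

Let $\varphi_a:E\to U_a$ be the components of $\varphi$, and put
\[
N_a=\varphi_a^*\varphi_a,\qquad Y_i=N_i+N_3 .
\]
Since $\sum_aN_a=0$, we have
\begin{equation}\label{eq:NY}
N_3=\tfrac12(Y_0+Y_1+Y_2),\qquad N_i=\tfrac12(Y_i-Y_j-Y_l).
\end{equation}
We give $\frsl(E)$ the form $\langle N,N'\rangle=\frac12\tr(NN')$.

For $x\in\frh$ and $p=(p_0,p_1,p_2)\in k^3$, put $t_a=\beta_a(x)^2$, so that
$\sum_at_a=2f_1(x)$, and
\[
b_i=\tfrac12(t_3+t_i-t_j-t_l),\qquad
\Gamma(x,p)=\begin{pmatrix}p_0&b_2&b_1\\ b_2&p_1&b_0\\ b_1&b_0&p_2\end{pmatrix}.
\]
If vectors $Y_i$ and $N_a$ in any quadratic space are related by
\eqref{eq:NY}, and $p_i=\langle Y_i,Y_i\rangle$, then a direct expansion gives
\begin{equation}\label{eq:gram}
\langle N_a,N_a\rangle=t_a\ \text{for all }a
\iff
\bigl(\langle Y_m,Y_n\rangle\bigr)=\Gamma(x,p)\ \text{and}\
\textstyle\sum_i p_i=2f_1(x).
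\end{equation}

\begin{lemma}\label{le:formulas}
Let $e=\varphi\varphi^*\in\calO\cap\frn_Z$, and suppose that $\mu_1(e)$ and
$\mu_2(e)$ both have semisimple part $x\in\Lie Z$. Then
\[
\langle N_a,N_a\rangle=t_a,\qquad p_i(e)=\langle Y_i,Y_i\rangle,\qquad
w(e)=-\tfrac12\tr(Y_0Y_1Y_2).
\]
\end{lemma}

\begin{proof}
The block $U_b\to U_a$ of $e$ is $\varphi_a\varphi_b^*$. Hence
$\tr N_a^2=\tr(\varphi_a\varphi_a^*)^2=2t_a$, by Lemma \ref{le:sub}(iii).
Next,
\[
(e_i|e_i)=\tr(N_iN_3)+\tr(N_jN_l)=2\langle Y_i,Y_i\rangle-2f_1(x),
\]
where we used $Y_i=N_i+N_3=-(N_j+N_l)$. This gives $p_i(e)$.

Finally, let $\tau_i$ be the permutation $(i\,3)(j\,l)$. Then
\[
\bigl(e_0|[e_1,e_2]\bigr)=\tr(e_0e_1e_2)
=\sum_{a}\tr\bigl(N_aN_{\tau_0a}N_{\tau_2a}\bigr).
\]
The trace of a product of three elements of $\frsl(E)$ is alternating, so the
term $a=3$ equals $-\frac12\tr(Y_0Y_1Y_2)$. The other terms are obtained from
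it by changing the signs of two of the $Y_i$. So all four terms are equal.
\end{proof}

For any three elements of $\frsl(E)$ we have
\[
\bigl(\tfrac12\tr(Y_0Y_1Y_2)\bigr)^2=-\det\bigl(\langle Y_m,Y_n\rangle\bigr).
\]
So in Lemma \ref{le:formulas}, $w^2+\det\Gamma(x,p)=0$. To make this equation
$W$-invariant, put $r=x_1^2x_2^2+x_3^2x_4^2$. From
$b_0=x_1^2+x_2^2-x_3^2-x_4^2$ and $b_1,b_2=2(x_1x_2\pm x_3x_4)$ we get
\[
b_0^2=f_1^2-4f_2+4r,\qquad b_1^2,\,b_2^2=4r\pm8\pf,\qquad
2b_0b_1b_2=8rf_1-16f_3 .
\]
In $\det\Gamma=p_0p_1p_2-\sum b_i^2p_i+2b_0b_1b_2$ the terms in $r$ cancel when
$\sum p_i=2f_1$. We are thus led to the subvariety $\Sigma$ of
$\frc\times k^4$ defined by
\begin{equation}\label{eq:Sigma}
\left\{\begin{aligned}
&p_0+p_1+p_2=2f_1,\\
&w^2+p_0p_1p_2-(f_1^2-4f_2)p_0-8\pf\cdot(p_1-p_2)=16f_3 .
\end{aligned}\right.
\end{equation}
It is an affine space with coordinates $p_0,p_1,p_2,w,f_2,\pf$, to which we
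give the degrees $2,2,2,3,4,4$. The fibres of $\Sigma\to\frc$ are affine cubic
surfaces.

\begin{proposition}\label{pr:dense}
Let $\calO_T'$ be the set of $e\in\calO\cap\frn_T$ for which
$\mu_1(e)=\mu_2(e)\in\frh$ is regular. Then $H\cdot\calO_T'$ is dense in
$\calO$. Consequently $\chi\mu_1=\chi\mu_2$ on $\Obar$, and
$q=(\chi\mu_1,p_0,p_1,p_2,w)$ is an $H$-invariant morphism $\Obar\to\Sigma$.
\end{proposition}

\begin{proof}
The variety $\calO\cap\frn_T$ is irreducible and spans $\frn_T$, so $\calO_T'$
is a dense open subset of it. An element of $H$ carrying one point of
$\calO_T'$ to another normalizes $T\times T$. Hence the fibres of
$H\times\calO_T'\to\calO$ have dimension at most $8$, and the image has
dimension at least $56+10-8=58$. The remaining assertions hold on $\calO_T'$,
so they hold on $\Obar$.
\end{proof}

\section{Orbits and invariants}

We recall some facts from \cite{Kos63} and \cite[\S 2]{Ngo10}. Let
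$\kappa:\frc\to\frd^\reg$ be Kostant's section, with values in the set of
regular elements. The centralizers $J_c=G_{\kappa(c)}$ form a smooth
commutative affine group scheme $J$ over $\frc$. For every regular $y$,
conjugation gives a canonical isomorphism $J_{\chi(y)}\cong G_y$. The map
\[
\calP=G\times\frc\longrightarrow\frd^\reg,\qquad
(g,c)\mapsto\Ad(g)\kappa(c),
\]
is a $J$-torsor.

Let $\calO^\reg$ be the open set of $e\in\calO$ such that $\mu_1(e)$ and
$\mu_2(e)$ are regular. For such $e$, with $c=\chi\mu_1(e)$, the stabilizer
$H_e$ is a subgroup of $J_c\times J_c$. We have
\begin{equation}\label{eq:antidiag}
(t,t^{-1})\in H_e\qquad\text{for all }t\in J_c .
\end{equation}
Indeed, this is a closed condition on $J\times_\frc\calO^\reg$. It holds above
the dense set $H\cdot\calO_T'$, and $J$ is flat over $\frc$.

Call $x\in\frh$ \emph{admissible} if no root other than $\pm\beta_3$ vanishes
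at $x$. The images of the admissible elements form an open subset of $\frc$
whose complement has codimension $2$. Let $\Sigma^\flat$ be the set of points
above this subset at which $\Sigma\to\frc$ is smooth. Its complement in
$\Sigma$ has codimension at least $2$.

We shall use one way of recognizing singular points. Suppose that $\Gamma(x,p)$
annihilates $(1,1,1)^t$. Then $\det\Gamma=0$, so $w=0$, and all entries of the
adjugate of $\Gamma$ are equal. In particular the three derivatives
$\partial\det\Gamma/\partial p_i$ are equal. Therefore
\begin{equation}\label{eq:singular}
\Gamma(x,p)(1,1,1)^t=0\ \Longrightarrow\
\text{the fibre of $\Sigma\to\frc$ is singular at $(\chi(x),p,0)$.}
\end{equation}

\begin{proposition}\label{pr:orbits}
Let $s\in\Sigma^\flat$ lie above $c\in\frc$. Then $\calO^\reg\cap q^{-1}(s)$
is a single $H$-orbit, and the stabilizer of each of its points is
$\{(t,t^{-1}):t\in J_c\}$.
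\end{proposition}

\begin{proof}
Write $s=(c,p,w)$ and choose an admissible $x$ with $\chi(x)=c$. The centre
$Z$ of $G_x$ is $T$ or $\ker\beta_3$. Let $\frn_Z=\frso(U)$ be as in Lemma
\ref{le:sub}. The group $G_x\times G_x$ acts on $\frn_Z$ with the same image
as $\prod_a\SO(U_a)$.

\smallskip
\emph{The matrices $N_a$.} The matrix $\Gamma=\Gamma(x,p)$ has rank at least
$2$. Otherwise it would be the Gram matrix of three scalars. By
\eqref{eq:gram}, the corresponding scalars $N_a$ would be $\pm\beta_a(x)$.
Their sum is $0$, so a root $\frac12\sum\pm\beta_a$ would vanish at $x$.

It follows that there is a triple $(Y_0,Y_1,Y_2)$ in $\frsl(E)$ with Gram
matrix $\Gamma$ and with $-\frac12\tr(Y_0Y_1Y_2)=w$. It is unique up to
conjugation, and its centralizer in $\SL(E)$ is $\{\pm1\}$. To see this, note
that $\SL(E)/\{\pm1\}=\SO(\frsl(E))$. If $\Gamma$ has rank $3$, the sign of
$w$ fixes the orientation. If it has rank $2$, the triple spans a
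nondegenerate plane, which is fixed by a reflection. Define the $N_a$ by
\eqref{eq:NY}. Then $\langle N_a,N_a\rangle=t_a$, and $N_3\ne0$ by
\eqref{eq:singular}.

\smallskip
\emph{Reduction to $\frn_Z$.} Let $e\in\calO^\reg\cap q^{-1}(s)$. After
applying an element of $H$, both $\mu_1(e)$ and $\mu_2(e)$ have semisimple
part $x$. They are then conjugate under $G_x$, so the two identifications of
$J_c$ with their centralizers agree on $Z$. By \eqref{eq:antidiag}, $Z^-$
fixes $e$. Since $e$ is nilpotent, it lies in $\frn_Z$. By Lemma
\ref{le:formulas} we can write $e=\varphi\varphi^*$, where
$\varphi_a^*\varphi_a$ is the matrix $N_a$ just constructed.

\smallskip
\emph{The maps $\varphi_a$.} Suppose that $U_a$ is a plane, so that
$t_a\ne0$. The maps $\varphi_a$ with $\varphi_a^*\varphi_a=N_a$ are
isomorphisms, and they form one $\mathrm O(U_a)$-orbit. For each of them
$\varphi_a\varphi_a^*$ is $\pm(x,x)|_{U_a}$, and a reflection changes the
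sign. So those with the positive sign form one $\SO(U_a)$-orbit.

Suppose that $\dim U_3=4$. Then $N_3$ is nilpotent and nonzero. In a suitable
basis of $E$, the maps with $\varphi_3^*\varphi_3=N_3$ are the pairs of vectors
$u,v\in U_3$ with $(u,u)=1$ and $(u,v)=(v,v)=0$. If $v=0$, then
$\varphi_3\varphi_3^*=0$. If $v\ne0$, then $\varphi_3\varphi_3^*$ is regular
nilpotent in $\frso(U_3)$. By Lemma \ref{le:sub}(iv), $\mu_1(e)$ and $\mu_2(e)$
are therefore regular if and only if $v\ne0$. Such pairs form one
$\mathrm O(U_3)$-orbit by Witt's theorem. They form one $\SO(U_3)$-orbit too,
because $\{u,v\}^\perp$ contains an anisotropic vector.

Conversely, any choice of maps $\varphi_a$ of these kinds gives an element
$\varphi\varphi^*$ of $\calO^\reg$, which lies above $s$ by Lemma
\ref{le:formulas}. Hence $\calO^\reg\cap q^{-1}(s)$ is exactly one orbit.

\smallskip
\emph{The stabilizer.} By \eqref{eq:antidiag} it is enough to show that
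$(t,1)\in H_e$ implies $t=1$. We may assume that $t$ is semisimple or
unipotent. It acts on $\frn_Z$ as some $g\in\prod_a\SO(U_a)$, and
$g\varphi=\varphi\gamma$ with $\gamma\in\SL(E)$. Then $\gamma$ centralizes the
$N_a$, so $\gamma=\pm1$. Changing the sign of $g$, we may assume that
$g\varphi=\varphi$. Thus $g$ is the identity on each plane $U_a$. If
$\dim U_3=4$, then $g$ fixes $u$ and $v$, so it is unipotent.

If $t$ is semisimple, then $t\in Z$, and $(t,1)$ acts trivially on $\frn_Z$.
Hence $\lambda(t)=1$ for all $\lambda\in\bigcup_i\Lambda_i$. These weights
generate $P$, so $t=1$. If $t\neq1$ is unipotent, then $\dim U_3=4$ and
$g|_{U_3}$ is a nontrivial unipotent element of one simple factor of
$\SO(U_3)$. The fixed space of such an element is totally isotropic, so it
cannot contain $u$.
\end{proof}

\begin{theorem}\label{th:invariants}
The ring $k[\Obar]^H$ is the polynomial ring
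\[
k[\Sigma]=k[p_0,p_1,p_2,w,f_2,\pf].
\]
Moreover, there is an open subset $\Sigma^\circ\subseteq\Sigma^\flat$, stable
under scaling, such that, with $\calO^\circ=\calO^\reg\cap q^{-1}(\Sigma^\circ)$:
\begin{enumerate}
\item[(i)] the morphism $q:\calO^\circ\to\Sigma^\circ$ is smooth;
\item[(ii)] both $\Sigma\setminus\Sigma^\circ$ and $\Obar\setminus\calO^\circ$
have codimension at least $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{pr:orbits}, the general fibre of $q$ has a dense orbit, and
the image of $q$ contains $\Sigma^\flat$. Since $\Sigma$ is normal and
$\Sigma\setminus\Sigma^\flat$ has codimension at least $2$, Igusa's criterion
\cite[Theorem 4.12]{PV94} gives $k[\Obar]^H=k[\Sigma]$.

The ring $k[\Obar]$ is factorial, and $H$ is connected and has no nontrivial
characters. So the prime factors of an invariant are invariant, and every
$H$-stable prime divisor is defined by an invariant. Hence the irreducible
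elements $f$ of $k[\Sigma]$ remain prime in $k[\Obar]$, and they define all the
$H$-stable prime divisors.

Let $\Sigma^\circ$ be the set of $s\in\Sigma^\flat$ such that $q$ is smooth
along the orbit $\calO^\reg\cap q^{-1}(s)$. It is open, dense and stable under
scaling. For irreducible $f$, the divisor $f=0$ of $\Obar$ is reduced and
dominates the divisor $f=0$ of $\Sigma$. By generic smoothness, $q$ is smooth
at its general point. So the second divisor meets $\Sigma^\circ$, and then the
first meets $\calO^\circ$. This proves (ii).
\end{proof}

For any $J$-torsor $\calK$ over a $\frc$-variety $X$, form
\begin{equation}\label{eq:sum}
\calM(\calK)=(\calP\times_\frc\calP\times_\frc\calK)/J_0,\qquad
J_0=\{(t_1,t_2,t_3)\in J^3:t_1t_2t_3=1\}.
\end{equation}
This is the sum of three $J$-torsors over
$\frd^\reg\times_\frc\frd^\reg\times_\frc X$, and $H$ acts on it through the
two copies of $\calP$.

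\begin{corollary}\label{co:torsor}
Let $\calK$ be the set of $e\in\calO^\circ$ for which $\mu_1(e)=\mu_2(e)$ lies
in $\kappa(\frc)$, with $J$ acting through the first factor of $H$. Then
$\calK$ is a $J$-torsor over $\Sigma^\circ$, and
$\calO^\circ\cong\calM(\calK)$.
\end{corollary}

\begin{proof}
The action map $G\times G\times\calK\to\calO^\circ$ is a base change of
$\calP\times_\frc\calP\to\frd^\reg\times_\frc\frd^\reg$, so it is a
$J\times J$-torsor. By \eqref{eq:antidiag}, this action of $J\times J$ is that
of $J_0$. The map $\calK\to\Sigma^\circ$ is smooth by Theorem
\ref{th:invariants}(i), and $J$ acts simply transitively on its fibres by
Proposition \ref{pr:orbits}.
\end{proof}

\section{A construction of $E_8$ from $D_4$}

The definitions in the next two paragraphs make sense for any simply connected
simple group. The \emph{open Moore--Tachikawa variety} with three maximal
punctures is $\calU=\calM(\calP)$. The variety
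$\calP\cong G\times\kappa(\frc)$ inherits a symplectic form from
$T^*G=G\times\frd$. The sum of the three copies of this form descends to a
symplectic form on $\calU$. The action of $G^3$ is Hamiltonian, and its moment
map $(\mu_1,\mu_2,\mu_3)$ is given by the three maps $\calP\to\frd$
\cite{Bie21}.

Let $\calS\subseteq\frd$ be the Slodowy slice of a subregular $\frsl_2$-triple,
let $\calS^\reg=\calS\cap\frd^\reg$, and let $\calP_\calS$ be the restriction
of $\calP$ to $\calS^\reg$. Put
\begin{equation}\label{eq:M}
\calM=\mu_3^{-1}(\calS)=\calM(\calP_\calS).
\end{equation}
Since $\calS$ is a Poisson transversal, $\calM$ is a symplectic subvariety of
$\calU$, and $H$ acts on it with moment map $(\mu_1,\mu_2)$. Let $\gamma$ and
$\gamma'$ be the cocharacters, given by the principal and subregular triples,
such that $t^2\Ad\gamma(t)$ preserves $\kappa(\frc)$ and $t^2\Ad\gamma'(t)$
preserves $\calS$. Let $\Gm$ act on each copy of $\calP$ by
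$(g,c)\mapsto(g\gamma(t)^{-1},t\cdot c)$, where $t\cdot\chi(y)=\chi(t^2y)$, and
follow this by $\gamma'(t)$ in the third factor. This defines an action on
$\calM$ which commutes with $H$, and which multiplies the symplectic form and
the moment map by $t^2$. So the Poisson bracket has weight $-2$, and the space
$k[\calM]_2$ of functions of weight $2$ is a Lie algebra containing
$\frd\oplus\frd$.

\begin{remark*}
Flat base change along $G\times\calS\to\frd$ gives
$k[\calM]=k[\calU]\otimes_{k[\frd]}k[\calS]$. Hence $\Spec k[\calM]$ is also
the slice at $\calS$ of the affine Moore--Tachikawa variety $\Spec k[\calU]$.
\end{remark*}

We return to $G=\Spin_8$, and use the following results of Brieskorn and
Slodowy \cite{Slo80}. The map $\chi:\calS\to\frc$ is the $\Gm$-equivariant
semiuniversal deformation of the surface singularity $D_4$. Its fibres are
irreducible normal surfaces, whose smooth points are the regular elements. The
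singular fibres are those above the discriminant
$\Delta=\chi(\ker\beta_3\cap\frh)$, an irreducible hypersurface. The variety
$\widetilde\calS$ of pairs $(y,B)$, with $B$ a Borel subgroup and
$y\in\calS\cap\Lie B$, is a simultaneous resolution of
$\calS\times_\frc\frh\to\frh$. Its exceptional curve above $0\in\frh$ consists
of one line of $G/B$ for each simple root.

From now on $\Gm$ acts on $\Obar$ through $t^2$, and on $\Sigma$ accordingly.

\begin{lemma}\label{le:slice}
There is a $\Gm$-equivariant isomorphism $\Sigma\cong\calS$ over $\frc$.
\end{lemma}

\begin{proof}
Put $p_i=q_i+\frac23f_1$, so that $\sum q_i=0$. The central fibre of
\eqref{eq:Sigma} is the $D_4$ singularity $w^2+q_0q_1q_2=0$. The derivatives
of the equation with respect to $f_1,f_2,\pf,f_3$ at the origin of $\frc$ are
nonzero multiples of
\[
q_0q_1+q_1q_2+q_2q_0,\qquad q_0,\qquad q_1-q_2,\qquad 1 .
\]
These form a basis of the Jacobian algebra. So $\Sigma\to\frc$ is also an
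equivariant semiuniversal deformation. All weights are positive, so there is an
equivariant isomorphism $\Sigma\cong\calS$ which covers a graded automorphism
$\theta$ of $\frc$.

If $\beta_3(x)=0$, then $p_i=-b_j-b_l$ satisfies $\sum p_i=2f_1(x)$ and the
hypothesis of \eqref{eq:singular}. So $\Sigma$ has singular fibres above
$\Delta$, and therefore $\theta(\Delta)=\Delta$.

The covering $\frh\to\frc$ is ramified only along $\Delta$, with index $2$. By
Abhyankar's lemma and purity, its pullback along $\theta\chi:\frh\to\frc$
becomes \'etale after normalization. As $\frh$ is simply connected, $\theta$
lifts to a finite map $\tilde\theta:\frh\to\frh$. There are only finitely many
lifts, so $\tilde\theta$ commutes with scalars. It is thus linear, and it
normalizes $W$. Hence it is a scalar times an automorphism of $\Phi$.

Scalars are induced by the action of $\Gm$ on $\calS$. Since all subregular
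triples are conjugate, every automorphism of $\Phi$ is induced on $\frc$ by an
automorphism of $\frd$ fixing the triple. So $\theta$ lifts to an equivariant
automorphism of $\calS$, and composing with its inverse gives the result.
\end{proof}

By Corollary \ref{co:torsor} and \eqref{eq:M}, it remains to compare two
$J$-torsors over $\Sigma^\circ$. Let $\widetilde\Sigma=\Sigma\times_\frc\frh$,
a normal variety with an action of $W$, and let $\widetilde\Sigma^\circ$ be the
preimage of $\Sigma^\circ$. This is a smooth open subset whose complement has
codimension at least $2$. Its Picard group is therefore $\Cl(\widetilde\Sigma)$.
Its units are constant, because $\widetilde\Sigma$ is positively graded.

There is a canonical homomorphism $J\times_\frc\frh\to T\times\frh$. It
identifies the sections of $J$ over a $\frc$-scheme $X$ with the
$W$-equivariant maps $t:X\times_\frc\frh\to T$ such that $\alpha(t)=1$ at the
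points where a root $\alpha$ vanishes (\cite{DG02}, \cite[\S 2.4]{Ngo10}). The
last condition is automatic here. Indeed, at such a point equivariance gives
$\alpha^\vee(\alpha(t))=1$, and $\alpha^\vee$ is injective because $G$ is
simply connected. In particular,
\begin{equation}\label{eq:sections}
H^0(\Sigma^\circ,J)=T^W=Z(G).
\end{equation}
A $J$-torsor $\calK$ over $\Sigma^\circ$ induces a $W$-equivariant $T$-torsor
$\calK_T$ over $\widetilde\Sigma^\circ$, and the sections of $\calK$ are the
$W$-invariant sections of $\calK_T$. The associated line bundles give a
homomorphism of $W$-modules
\[
\tau_\calK:P\longrightarrow\Cl(\widetilde\Sigma),
\]
which we call the \emph{type} of $\calK$. It is additive in $\calK$.

\begin{lemma}\label{le:type}
Two $J$-torsors over $\Sigma^\circ$ with the same type are isomorphic.
\end{lemma}

\begin{proof}
By taking their difference, it suffices to trivialize a torsor $\calK$ of type
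$0$. Then $\calK_T$ has a section $\sigma$. For a simple root $\alpha$ with
reflection $s_\alpha$, we have $s_\alpha\sigma=\sigma c_\alpha$, where
$c_\alpha\in T$ is constant.

\'Etale locally on $\Sigma^\circ$ there is an invariant section $\sigma t$.
Evaluating at a point where $\alpha$ vanishes gives
$c_\alpha=t_0\,s_\alpha(t_0)^{-1}=\alpha^\vee(a_\alpha)$, where $t_0$ is the
value of $t$ and $a_\alpha=\alpha(t_0)$. Choose $t_1\in T$ with
$\alpha(t_1)=a_\alpha$ for all simple $\alpha$. Then $\sigma t_1$ is invariant
under the simple reflections, so it is a section of $\calK$.
\end{proof}

\begin{lemma}\label{le:match}
The isomorphism in Lemma \ref{le:slice} can be chosen so that the torsor
$\calK$ of Corollary \ref{co:torsor} is isomorphic to the restriction of
$\calP_\calS$.
\end{lemma}

\begin{proof}
Fix one such isomorphism, and let $\tau$ and $\tau'$ be the types of $\calK$
and $\calP_\calS$.

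We first show that $\tau$ is onto. Let $X$ be the part of
$\widetilde\Sigma^\circ$ above the regular set $\frh^\reg$. Its complement is
the union of the divisors $\alpha=0$, which are prime and principal. So
$\operatorname{Pic}X=\Cl(\widetilde\Sigma)$. Every $T$-torsor over $\frh^\reg$
is trivial, so there is a morphism $g:\frh^\reg\to G$ with
$\Ad(g(x))\kappa(\chi(x))=x$. Acting by $(g(x),g(x))$ identifies $\calK_T|_X$
with the set of pairs $(e,x)$ with $e\in\calO^\circ$ and
$\mu_1(e)=\mu_2(e)=x\in\frh^\reg$. By \eqref{eq:antidiag}, this is an open
subset of $\calO\cap\frn_T$, and so it has trivial Picard group. The exact
sequence
\[
P\xrightarrow{\ \tau\ }\operatorname{Pic}X\longrightarrow
\operatorname{Pic}(\calK_T|_X)
\]
shows that $\tau$ is onto.

Next, $\widetilde\Sigma^\circ$ is an open subset of $\widetilde\calS$ whose
complement has codimension at least $2$. Indeed, the exceptional locus consists
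of curves in the fibres above the root hyperplanes. Hence
$\Cl(\widetilde\Sigma)=\operatorname{Pic}\widetilde\calS$. The $T$-torsor
induced by $\calP_\calS$ is the pullback of $G/R_u(B)\to G/B$. So
$\tau'(\lambda)$ has degree $\langle\lambda,\alpha^\vee\rangle$, up to a common
sign, on the exceptional line attached to a simple root $\alpha$. Thus the
composition
\[
P\xrightarrow{\ \tau'\ }\Cl(\widetilde\Sigma)\xrightarrow{\ \deg\ }\bZ^4
\]
is bijective. Since $\Cl(\widetilde\Sigma)$ is a quotient of $P\cong\bZ^4$,
both $\tau$ and $\tau'$ are bijective.

Now $\tau^{-1}\tau'$ is an automorphism of the absolutely irreducible
$W$-lattice $P$, so $\tau'=\pm\tau$. The involution $w\mapsto-w$ of $\Sigma$
acts as $-1$ on $\Cl(\widetilde\Sigma)$, because the quotient of
$\widetilde\Sigma$ by it is an affine space. After composing with this
involution if necessary, $\tau'=\tau$, and Lemma \ref{le:type} applies.
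\end{proof}

\begin{theorem}\label{th:main}
Let $\calM$ be the variety \eqref{eq:M} for $G=\Spin_8$, and let $\Obar$ be the
cone of extremal elements of $E_8$, with its Kirillov--Kostant Poisson
structure. There is an $H$-equivariant isomorphism of graded Poisson algebras
\[
k[\calM]\cong k[\Obar]
\]
which is compatible with the moment maps. It comes from an isomorphism between
open subsets of $\calM$ and $\Obar$ whose complements have codimension at least
$2$. In particular, $k[\calM]_2$ is the simple Lie algebra of type $E_8$.
\end{theorem}

\begin{proof}
By Corollary \ref{co:torsor} and Lemma \ref{le:match}, $\calO^\circ$ is
isomorphic to the part $\calM^\circ$ of $\calM$ above $\Sigma^\circ$. The
isomorphism is $H$-equivariant and commutes with the maps to
$\frd\times\frd\times\Sigma$. The map $\calM\to\calS^\reg$ is smooth, so
$\calM\setminus\calM^\circ$ has codimension at least $2$. The same holds for
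$\Obar\setminus\calO^\circ$ by Theorem \ref{th:invariants}. Both varieties are
normal, so $k[\calM]=k[\calO^\circ]=k[\Obar]$.

We now have two actions of $\Gm$ on $\calO^\circ$. Both commute with $H$, and
they cover the same action on $\frd\times\frd\times\Sigma$. For each $t$ they
therefore differ by an automorphism of the torsor $\calK$, that is, by an
element of the finite group \eqref{eq:sections}. By connectedness of $\Gm$, the
two actions coincide.

We also have two symplectic forms on $\calO^\circ$. Both are $H$-invariant and
have moment map $(\mu_1,\mu_2)$. So their difference is invariant, and it is
annihilated by contraction with the tangent vectors to the orbits. The orbits
are the fibres of the smooth map $\calO^\circ\to\Sigma^\circ$. Hence the
difference is the pullback of a $2$-form on $\Sigma^\circ$, which extends to
$\Sigma$. This form has weight $2$, whereas all coordinates of $\Sigma$ have
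weight at least $4$. So it is zero.

Finally, the functions of weight $2$ on $\Obar$ are the linear ones, and they
form the Lie algebra $\frg$.
\end{proof}

The symmetry studied in \cite{EO07} is visible in this construction.

\begin{corollary}
Let $S_3$ act on $G$ by the automorphisms preserving a pinning. The stabilizer
$\Theta$ in $G\rtimes S_3$ of the subregular triple is isomorphic to $S_4$. It
acts on $k[\calM]_2$ by automorphisms, and its Klein $4$-subgroup induces the
grading \eqref{eq:model}.
\end{corollary}

\begin{proof}
The subregular orbit of $\frso_8$ has partition $(5,3)$, so the centralizer of
the triple in $G$ is $Z(G)$. The orbit is stable under $S_3$, so $\Theta$ is an
extension of $S_3$ by $Z(G)\cong\bZ_2\times\bZ_2$, with faithful action. This
module is projective over $\mathbb F_2S_3$. So the extension splits and
$\Theta\cong S_4$.

Choose $\kappa$ using the pinning. Then $G\rtimes S_3$ acts on $\calU$, with
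$S_3$ acting diagonally and $G$ acting through the third factor. The subgroup
$\Theta$ preserves $\calM$, its symplectic form and its scaling. By
\eqref{eq:sum}, $Z(G)$ acts in the same way through any of the three factors.
Hence it fixes $\frt$ and acts on the $\frg_i$ by its three nontrivial
characters.
\end{proof}

\section{Forms over arbitrary fields}

Let $F$ be a field of characteristic $0$, with algebraic closure $k$. Say that
an $F$-form $\frg$ of $E_8$ is \emph{of triality type} if it contains a
subalgebra $\frd_1\oplus\frd_2$, where each $\frd_n$ is an $F$-form of $D_4$.
Over $k$ such a subalgebra is conjugate to $\frt$, because the root system
$E_8$ has only one conjugacy class of subsystems $D_4+D_4$.

The forms of $E_8$ obtained from two $8$-dimensional symmetric composition
algebras \cite{Eld04} are of triality type. So are the algebras
$\calK(C_1\otimes C_2,-,\gamma)$ of \cite{AF93}, for octonion algebras $C_1$
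and $C_2$. The class is much larger, as the following consequence of
\cite{CSUW01} shows.

We use twice the following fact: if the variety of extremal elements of a form
of $E_8$ has a point over a field, then its points over that field are dense.
This holds because the automorphism group is connected, hence unirational.

\begin{proposition}
If $\frg$ has an extremal element over an \'etale $F$-algebra of degree $4$,
then it is of triality type. In particular, every isotropic form of $E_8$ is of
triality type.
\end{proposition}

\begin{proof}
Over $k$, the algebra $\frd$ is generated by four extremal elements
\cite[Theorem 8.2]{CSUW01}, hence by four general ones. The normalizer of
$\frd\oplus0$ in $\Aut\frg$ has dimension $56$. So the quadruples in $\calO^4$
which generate a conjugate of $\frd\oplus0$ form a constructible set of
dimension $248-56+4\cdot10=4\cdot58$. This set is therefore dense.

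By hypothesis, the Weil restriction of $\calO$ from the quartic algebra has a
dense set of $F$-points. A general one gives a Galois stable quadruple, which
generates an $F$-subalgebra $\frd_1$. Take for $\frd_2$ its centralizer.

By Tits's tables \cite{Tit66}, an isotropic form has an extremal element unless
its index is $E_{8,1}^{91}$. In that case the anisotropic kernel is the spin
group of a quadratic form. So the rank increases over a quadratic extension
$F'$, and we can use the algebra $F'\times F'$.
\end{proof}

Let $\frg\supseteq\frd_1\oplus\frd_2$ be of triality type. From now on $G$
denotes the simply connected quasi-split group whose Lie algebra $\frd$ is an
inner form of $\frd_1$. The objects $\frc$, $\kappa$, $J$ and $\calP$ are
defined over $F$. So is a subregular triple, since the subregular orbit is the
Richardson orbit of the parabolic subgroup attached to the central node. Thus
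$\calS$ and $\calM$ are defined over $F$.

By Theorem \ref{th:main}, $\frg^0=F[\calM]_2$ is a form of $E_8$ containing
$\frd\oplus\frd$, and $\Spec F[\calM]$ is its cone of extremal elements. The
group $\overline H=(G\times G)/Z(G)$, with $Z(G)$ embedded diagonally, acts on
$\calM$ and on $\frg^0$.

Over $k$, consider the automorphisms of $\frg^0$ preserving each copy of
$\frd$. They map onto the group of outer automorphisms of the first copy, and
the kernel is $\overline H$. Indeed, an automorphism which is inner on the
first copy preserves each $\frg_i$, so it is inner on the second; and one that
fixes $\frt$ lies in the maximal torus. Therefore $(\frg,\frd_1,\frd_2)$ is the
twist of $(\frg^0,\frd,\frd)$ by a cocycle $\xi$ with values in $\overline H$,
which we fix. In particular $\frd_1$ and $\frd_2$ both have adjoint quotient
$\frc$.

Let $c\in\frc(F)$ lie outside the discriminant, so that $J_c$ is a torus. The
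fibre $\calS_c$ is then a smooth affine surface, a form of the cubic surface
\eqref{eq:Sigma}. For $s\in\calS_c(F)$, let
\[
\inv(s)\in H^1(F,J_c)
\]
be the class of the torsor $\{g\in G:\Ad(g)\kappa(c)=s\}$.

The sum of the two copies of $\calP$ is an $\overline H$-equivariant $J$-torsor
over $\frd^\reg\times_\frc\frd^\reg$. Twisting by $\xi$ gives a $J$-torsor over
$\frd_1^\reg\times_\frc\frd_2^\reg$. For $y_1\in\frd_1$ and $y_2\in\frd_2$
above $c$, let $\inv(y_1,y_2)\in H^1(F,J_c)$ be the class of its fibre. If
$\xi$ lifts to $G\times G$, then each copy of $\calP$ can be twisted
separately, and $\inv(y_1,y_2)=\inv(y_1)+\inv(y_2)$.

\begin{theorem}\label{th:criterion}
For a form $\frg\supseteq\frd_1\oplus\frd_2$ of $E_8$ of triality type, the
following are equivalent:
\begin{enumerate}
\item[(i)] $\frg$ contains an extremal element;
\item[(ii)] there are regular semisimple elements $y_1\in\frd_1$ and
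$y_2\in\frd_2$ with the same image $c\in\frc(F)$, and a point
$s\in\calS_c(F)$, such that
\[
\inv(y_1,y_2)+\inv(s)=0\quad\text{in }H^1(F,J_c).
\]
\end{enumerate}
When they hold, the simply connected groups of $\frd_1$ and $\frd_2$ have
isomorphic maximal tori.
\end{theorem}

\begin{proof}
Twist the canonical map $\calM\to\Spec F[\calM]$ by $\xi$. By Theorem
\ref{th:main}, the result is a birational $F$-morphism from ${}_\xi\calM$ to
the cone of extremal elements of $\frg$. Its image does not contain $0$, since
$\mu_1$ takes regular values on $\calM$. So an $F$-point of ${}_\xi\calM$ gives
an extremal element. Conversely, if $\frg$ has one extremal element, then they
are dense. Hence ${}_\xi\calM$ has an $F$-point above some $c$ outside the
discriminant.

By \eqref{eq:sum}, ${}_\xi\calM$ is a $J$-torsor over
$\frd_1^\reg\times_\frc\frd_2^\reg\times_\frc\calS^\reg$, and its fibre at
$(y_1,y_2,s)$ has class $\inv(y_1,y_2)+\inv(s)$. This proves the equivalence.
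The centralizers of $y_1$ and $y_2$ are both isomorphic to $J_c$.
\end{proof}

\begin{example}
Let $G$ be any quasi-split simply connected group of type $D_4$, possibly
trialitarian. Let $\eta$ be a cocycle with values in $G$, and take
$\xi=(1,\eta)$. Then $\frd_1=\frd$ contains a highest root vector, which is
extremal in $\frg$. So condition (ii) holds, and
$\inv(y_2)=-\inv(y_1)-\inv(s)$. The image of $\inv(y_2)$ in $H^1(F,G)$ is the
class of $\eta$.

Consequently, every $G$-torsor over $F$ is induced by $-\inv(y)-\inv(s)$ for
some $F$-point $(y,s)$ of $\frd\times_\frc\calS$. Over $k$, this variety is the
single hypersurface \eqref{eq:Sigma} in $\frd\times k^3$. \qed
\end{example}

\end{document}
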